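\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\Mcg}{\mathrm{Mod}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Injections of nonorientable mapping class groups]
{Injections of the mapping class group of a nonorientable surface of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a nonorientable surface of genus $g\ge 1$ with $n$ punctures, where $g+n\ge 5$, and let $S'$ be any surface whose Teichm\"uller space has dimension at most that of $S$. We prove that every injective homomorphism from a finite index subgroup of $\Mcg(S)$ to $\Mcg(S')$ is induced by a diffeomorphism. For isomorphisms between finite index subgroups no assumption on $S'$ is needed. This extends theorems of Atalan--Szepietowski and Irmak--Paris, which require $g\ge 5$. The range is exact: the conclusion fails whenever $g+n\le 4$ and $\Mcg(S)$ is infinite. We also show that the mapping class group of the closed nonorientable surface of genus $4$ is not co-Hopfian.
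\end{abstract}

\maketitle

\section{Introduction}

We write $\Sigma_g^n$ and $N_g^n$ for the orientable and the nonorientable surface of genus $g$ with $n$ punctures, and omit $n$ when it is $0$. Surfaces are connected and have negative Euler characteristic. The mapping class group $\Mcg(S)$ consists of the isotopy classes of all diffeomorphisms of $S$, including the orientation reversing ones if $S$ is orientable. Let $d(S)$ be the dimension of the Teichm\"uller space of $S$:
\[d(N_g^n)=3g+2n-6,\qquad d(\Sigma_g^n)=6g+2n-6.\]
The \emph{complexity} $\xi(S)=\lfloor d(S)/2\rfloor$ is the largest rank of an abelian subgroup of $\Mcg(S)$ \cite{BLM,Kuno}. A homomorphism $\varphi$ is \emph{induced} by a diffeomorphism $f$ if $\varphi(\gamma)=f\gamma f^{-1}$ for all $\gamma$ in its domain.

Atalan and Szepietowski \cite{AS}, continuing the work of Atalan \cite{A}, showed that isomorphisms $\Mcg(S_1)\to\Mcg(S_2)$ are induced by diffeomorphisms when $S_1$ and $S_2$ are nonorientable, have genus at least $5$, and have equal complexity. They expected the same in lower genus once the complexity is large. For $g\ge5$, Irmak and Paris \cite{IP} proved that every injection of a finite index subgroup of $\Mcg(N_g^n)$ into $\Mcg(N_g^n)$ is a conjugation. Here we find the exact range in which this rigidity holds, and we let the target vary.

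\begin{Theorem}\label{T:main}
Let $S_1=N_g^n$ with $g+n\ge5$, and let $S_2$ be a surface, orientable or not, with $d(S_2)\le d(S_1)$. Then every injective homomorphism from a finite index subgroup of $\Mcg(S_1)$ to $\Mcg(S_2)$ is induced by a diffeomorphism $S_1\to S_2$.
\end{Theorem}

\begin{Corollary}\label{C:main}
Let $S_1=N_g^n$ with $g+n\ge5$, and let $S_2$ be any surface. Every isomorphism between finite index subgroups of $\Mcg(S_1)$ and $\Mcg(S_2)$ is induced by a diffeomorphism $S_1\to S_2$. In particular $\mathrm{Out}(\Mcg(N_g^n))$ is trivial.
\end{Corollary}

This confirms the expectation of \cite{AS} and removes the hypothesis of equal complexity. The inequality $d(S_2)\le d(S_1)$ cannot be relaxed by $1$: replacing a puncture with a crosscap embeds a finite index subgroup of $\Mcg(N_g^n)$ in $\Mcg(N_{g+1}^{n-1})$. The condition $g+n\ge5$ cannot be relaxed either. The next theorem covers all the remaining $N_g^n$ whose mapping class group is infinite.

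\begin{Theorem}\label{T:sharp}
If $(g,n)$ is one of $(2,1)$, $(3,0)$, $(1,3)$, $(2,2)$, $(3,1)$, $(4,0)$, then some isomorphism between finite index subgroups of $\Mcg(N_g^n)$ is not induced by a diffeomorphism. Moreover, $\Mcg(N_4)$ has injective endomorphisms which are not surjective.
\end{Theorem}

Theorem \ref{T:sharp} concerns finite index subgroups; we do not compute the outer automorphism groups of the full mapping class groups in these six cases.

For orientable surfaces the subject begins with Ivanov \cite{I1,I3}, and the counterpart of Theorem \ref{T:main} is due to Shackleton \cite{Sha}, following work of Irmak, Bell--Margalit and Behrstock--Margalit. The curve complex of $N_g^n$ is known to be rigid for $g+n\ge5$ \cite{AK}. This does not directly apply to the group, because one-sided curves carry no Dehn twists.

Our proof starts, as in \cite{I1,IP}, by showing that powers of Dehn twists go to powers of Dehn twists. We then cut $S_1$ along a curve with orientable complement and apply the orientable theory. In odd genus this curve is one-sided, and its image is found from a rigidity property of $N_1^3$ (Lemma \ref{L:N13}). Each such curve yields a diffeomorphism $S_1\to S_2$, and we show that this diffeomorphism does not change when the curve is moved across a puncture. This determines the homomorphism on a point pushing subgroup, and the following observation from \cite{I1} completes the argument. For closed surfaces, once we know that $S_2$ is diffeomorphic to $S_1$, we quote \cite{IP}.

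\begin{Lemma}[Ivanov]\label{L:Ivanov}
Let $L\lhd\Gamma\le G$, where $L$ has trivial centralizer in $G$. A homomorphism $\varphi\colon\Gamma\to G$ which is the identity on $L$ is the identity on $\Gamma$.
\end{Lemma}

Indeed, $\gamma^{-1}\varphi(\gamma)$ centralizes $L$ for every $\gamma\in\Gamma$.

\section{Preliminaries}

\subsection{Curves and cut surfaces.}
A \emph{curve} is the isotopy class of a simple closed curve which does not bound a disc, a once punctured disc or a M\"obius band. Two curves \emph{cross} if their geometric intersection number is positive, and are \emph{disjoint} otherwise. A \emph{multicurve} $\cA$ is a set of pairwise disjoint curves, and $S^\cA$ is the result of cutting $S$ along it. We regard the components of $S^\cA$ as punctured surfaces and call their punctures \emph{ends}. An end is either a puncture of $S$ or lies at a curve of $\cA$. A curve \emph{encloses} two ends if it cuts off a disc containing exactly these two.

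Cutting along a two-sided curve lowers the sum of the numbers $d$ over all components by $2$, and cutting along a one-sided curve lowers it by $1$. We have $d=0$ only for the \emph{pair of pants} $\Sigma_0^3$, and $d=1$ only for the \emph{skirt} $N_1^2$. Both have finite mapping class groups. A skirt contains exactly two curves. They are one-sided, meet once, and fill it. The punctured surfaces of complexity $1$ are $\Sigma_0^4$, $\Sigma_1^1$, $N_2^1$ and $N_1^3$. The surface $N_2^1$ has only one two-sided curve, and $\Mcg(N_2^1)$ is virtually generated by the twist about it \cite{Sch,St1}. On any other surface every two-sided curve crosses another two-sided curve.

A multicurve is \emph{full} if it consists of $\xi(S)$ two-sided curves. Its complement is a union of pairs of pants, together with one skirt if $d(S)$ is odd. We call a curve \emph{regular} if it belongs to a full multicurve and does not bound a one-holed Klein bottle.

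Let $t_x$ denote a Dehn twist about a two-sided curve $x$. A nontrivial power of $t_x$ determines $x$, and nontrivial powers of $t_x$ and $t_z$ commute if and only if $x$ and $z$ are disjoint. The twists about the two-sided curves of $\cA$ form a basis of a free abelian group $T_\cA$, which is the kernel of the cutting homomorphism from the stabilizer of $\cA$ to $\Mcg(S^\cA)$ \cite{St1,St2}.

The group $\Mcg(S)$ has a \emph{pure} subgroup of finite index \cite{I2,Wu,A}. It is torsion free. Its elements which preserve a multicurve $\cA$ fix every component and every end of $S^\cA$, and their restrictions to a component form a torsion free group. For canonical reduction systems see \cite{BLM,Wu,Kuno}.

\subsection{Curves on orientable surfaces.}
We use the following form of the theorem of Ivanov, Korkmaz and Luo \cite{I3,K1,Luo}; see the main theorem and Lemma 2.1 of \cite{Luo}.

\begin{Theorem}\label{T:Luo}
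Let $Y$, $Y'$ be punctured orientable surfaces of complexity at least $2$, both different from $\Sigma_1^2$. A bijection between their sets of curves which preserves disjointness in both directions is induced by a diffeomorphism $Y\to Y'$.
\end{Theorem}

\begin{Lemma}\label{L:faithful}
Let $Y\ne\Sigma_1^1$ be a punctured orientable surface with $\xi(Y)\ge1$. Suppose that $f\in\Mcg(Y)$ fixes every member of a nonempty set of curves invariant under a finite index subgroup of $\Mcg(Y)$. If $Y$ is $\Sigma_0^4$ or $\Sigma_1^2$, suppose also that $f$ fixes a puncture. Then $f=1$.
\end{Lemma}
\begin{proof}
The set is dense in the space of projective measured laminations, so $f$ fixes all curves. The only nontrivial classes which do so are the hyperelliptic involutions of $\Sigma_0^4$ and $\Sigma_1^2$ (see \cite[\S1]{Luo}), and these fix no puncture.
\end{proof}

\subsection{Point pushing.}\label{ss:push}
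Let $S=N_g^n$ with $g+n\ge5$. A curve $c$ is \emph{orienting} if $S^c$ is connected and orientable. Such curves exist; they are one-sided for odd $g$ and two-sided for even $g$.

Suppose $n\ge1$ and fix a puncture $p$. Let $K\cong\pi_1(S\cup\{p\},p)$ be the point pushing subgroup, which is normal in the stabilizer of $p$ in $\Mcg(S)$ \cite{K2}. Two orienting curves are \emph{neighbours} if they bound an annulus whose only puncture is $p$, or if they are the two one-sided curves in a M\"obius band whose only puncture is $p$. Part (a) below is an easy case of the description of the fibres of the forgetful map in \cite{KLS}. Here and later we prove connectivity by testing generators, as in \cite{Put}.

\begin{Lemma}\label{L:push}
\begin{itemize}
\item[(a)] If $c$ is orienting and $\gamma\in K$, then $c$ and $\gamma c$ are joined by a chain of neighbours.
\item[(b)] Finite index subgroups of $K$ have trivial centralizer in $\Mcg(S)$.
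\end{itemize}
\end{Lemma}
\begin{proof}
(a) The elements $\gamma$ with this property form a subgroup. The group $K$ is generated by the loops avoiding $c$ and one simple loop meeting $c$ once, which we take isotopic to $c$ if $c$ is one-sided. The former fix $c$, and the latter moves $c$ to a neighbour.

(b) Let $f$ centralize a finite index subgroup of $K$. As $K$ contains the twist about the boundary of a M\"obius band punctured by $p$, the class $f$ preserves this band and fixes $p$. Roots in $K$ are unique, so $f$ acts trivially on $\pi_1(S\cup\{p\},p)$. Hence $f=1$.
\end{proof}

\subsection{Images of Dehn twists.}\label{ss:twists}
For the rest of this section $S_1$ and $S_2$ are arbitrary surfaces with $\xi(S_1)\ge2$ and $d(S_2)\le d(S_1)$, and $\varphi\colon\Gamma\to\Mcg(S_2)$ is an injection of a finite index subgroup of $\Mcg(S_1)$. Shrinking $\Gamma$, we assume that $\Gamma$ and $\varphi(\Gamma)$ lie in pure subgroups. Comparing abelian subgroups gives $\xi(S_1)=\xi(S_2)$. The next argument is that of \cite[Propositions 2.7 and 3.3]{IP}; we repeat it because it is stated there for genus at least $5$.

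\begin{Proposition}\label{P:twists}
For every regular curve $x$ on $S_1$ there is a regular curve $\lambda x$ on $S_2$ such that $\varphi(t_x^k)=t_{\lambda x}^l$ for some $k,l\ne0$.
\end{Proposition}
\begin{proof}
Let $H\le\varphi(\Gamma)$ be abelian of rank $\xi(S_2)$, and let $\cC$ be the union of the canonical reduction systems of its elements. This is a multicurve, and on each component of $S_2^\cC$ the group $H$ is trivial or is generated by a pseudo-Anosov class. Form a multicurve $\cC'$ from the two-sided curves of $\cC$ and one two-sided curve in each pseudo-Anosov component. Then $\operatorname{rank}H\le|\cC'|\le\xi(S_2)$. So $\cC'$ is full and $H\cap T_\cC$ has finite index in $T_\cC$. If a curve of $\cC$ bounds a one-holed Klein bottle, then the two-sided curve inside it belongs to $\cC'$ by maximality. It even belongs to $\cC$, since the Klein bottle contains no pseudo-Anosov component.

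Now let $\cP$ be a full multicurve containing $x$. No component of $S_1^x$ is $N_2^1$, so every curve of $\cP\setminus\{x\}$ has infinite orbit under the stabilizer of $x$. By Neumann's lemma on group actions with infinite orbits, some translate $\cP'$ of $\cP$ satisfies $\cP\cap\cP'=\{x\}$. The groups $H=\varphi(\Gamma\cap T_\cP)$ and $H'=\varphi(\Gamma\cap T_{\cP'})$ have maximal rank, and $H\cap H'$ is generated by an element $h=\varphi(t_x^j)$.

The canonical reduction system of $h$ contains a two-sided curve $x'$. Otherwise $h$ would be pseudo-Anosov on the complement of a set of one-sided curves, and $H$ would have rank $1$. By the first paragraph $x'$ lies in a full multicurve and a power of $t_{x'}$ lies in $H\cap H'$. If $x'$ bounded a Klein bottle, then $H\cap H'$ would have rank at least $2$. So we can take $\lambda x=x'$.
\end{proof}

The map $\lambda$ is injective, preserves both disjointness and crossing, and satisfies $\lambda(\gamma x)=\varphi(\gamma)\lambda x$ for $\gamma\in\Gamma$. We say that a diffeomorphism \emph{realizes} $\lambda$ on a subsurface if it sends $z$ to $\lambda z$ for every curve $z$ in the subsurface which is regular on $S_1$.

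\begin{Lemma}\label{L:restrict}
Let $\cP$ be a full multicurve of regular curves on $S_1$ and $\cA\subsetneq\cP$. Suppose that all components of $S_1^\cA$ except one, $X$, are pairs of pants. Then there is a component $X'$ of $S_2^{\lambda\cA}$ with $\xi(X')=\xi(X)$ and $d(X')\le d(X)$, and $\varphi$ induces an injection $\varphi_X$ of a torsion free finite index subgroup of $\Mcg(X)$ into $\Mcg(X')$. If $z\subset X$ is regular on $S_1$, then $\varphi_X$ maps a power of $t_z$ to a nontrivial power of $t_{\lambda z}$.
\end{Lemma}
\begin{proof}
The curves of $\lambda(\cP\setminus\cA)$ lie in a single component $X'$. This is clear if $\xi(X)=1$. Otherwise, a high power of a pseudo-Anosov class of $X$ takes a curve of $\cP\setminus\cA$ to a regular curve $z\subset X$ crossing all curves of $\cP\setminus\cA$, and $X'$ is the component containing $\lambda z$. As $\lambda\cP$ is full, $\xi(X')=\xi(X)$ and the other components have complexity $0$. Also $d(X')\le d(S_2)-2|\cA|\le d(X)$.

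Let $G$ be the stabilizer of $\cA$ in $\Gamma$. By purity, the restriction maps $G\to\Mcg(X)$ and $\varphi(G)\to\Mcg(X')$ have torsion free images, and their kernels are $G\cap T_\cA$ and $\varphi(G)\cap T_{\lambda\cA}$. By Proposition \ref{P:twists}, $\varphi$ maps the first kernel to a group commensurable with the second. Both quotients are torsion free, so these two groups coincide.
\end{proof}

\subsection{The orientable case.}

\begin{Proposition}\label{P:orient}
Suppose that $S_1$ is orientable.
\begin{itemize}
\item[(a)] The surface $S_2$ is orientable, and $\lambda$ is a bijection between the sets of all curves.
\item[(b)] If $S_1=\Sigma_0^5$, then for any orientation of $S_2$ there is an orientation of $S_1$ for which $kl>0$ in Proposition \ref{P:twists} for all $x$, the twists being right-handed.
\end{itemize}
\end{Proposition}
\begin{proof}
(a) All curves on $S_1$ are regular, and $d(S_2)=d(S_1)$ is even. Let $\cP$ be a pants decomposition of $S_1$ and $x\in\cP$. Apply Lemma \ref{L:restrict} to $\cA=\cP\setminus\{x\}$. The domain $G$ of $\varphi_X$ is a nonabelian free group, so $X'\ne N_2^1$. Hence each of $X$, $X'$ is $\Sigma_0^4$ or $\Sigma_1^1$.

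Passing to a finite index subgroup, regard $G$ and $\varphi_X(G)$ as subgroups of $\mathrm{PSL}_2(\Z)$, with quotient surfaces $R$ and $R'$. Powers of twists are the parabolic elements, so $\varphi_X$ takes the cusps of $R$ to distinct cusps of $R'$. The loops around these cusps are linearly dependent in $H_1(R')\cong H_1(R)$. Loops around a proper subset of the ends of $R'$ are independent, so $R'$ has no other ends. Thus $\varphi_X(G)$ has finite index, and all its parabolic elements come from parabolic elements of $G$. Therefore $\lambda$ maps the curves of $X$ onto the curves of $X'$.

Consequently the family of pants decompositions of the form $\lambda\cP$ is closed under replacing one curve by another two-sided curve. Moreover, removing one curve from a member of the family never produces a component $N_2^1$. Suppose that $S_2$ is nonorientable. The dual graph of each $\lambda\cP$ then has an embedded cycle along which orientation is reversed. Choose a shortest such cycle over all $\cP$. It is not a loop, since a loop produces $N_2^1$. But then a replacement of one of its curves shortens it, a contradiction. So $S_2$ is orientable. Its pants graph is connected \cite{HT}, hence $\lambda$ is onto.

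(b) If $S_2=\Sigma_0^5$, then $\lambda$ is induced by a diffeomorphism, and we orient $S_1$ so that it preserves orientation. Equivariance of $\lambda$ gives $l=k$. Otherwise $S_2=\Sigma_1^2$. The quotient by the hyperelliptic involution identifies the curves of $S_2$ with those of $\Sigma_0^5$ \cite[Lemma 2.1]{Luo}. Under this identification a right-handed twist acts as a right-handed half twist or as the square of a right-handed twist, so the same argument applies.
\end{proof}

\subsection{The projective plane with three punctures.}
We recall Scharlemann's description of the curves on $N_1^3$ \cite[Theorem 3.1]{Sch}, in the form given in \cite[\S3]{Sz2}. Sets of one-sided curves pairwise meeting once are the simplices of a three-dimensional complex, whose vertex links are Farey complexes. Its edges correspond bijectively to the two-sided curves. The graph $\cT$ dual to its tetrahedra is a $4$-regular tree, and $\Mcg(N_1^3)$ acts simply transitively on ordered tetrahedra.

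For a two-sided curve $x$, the tetrahedra containing the corresponding edge form a line $\ell(x)\subset\cT$, the axis of $t_x$. Any two edges of $\cT$ with a common vertex lie on exactly one of these lines, so each edge lies on three. The next proof uses the method of cut sets for line patterns, due to Cashen and Macura \cite{CM}.

\begin{Lemma}\label{L:N13}
In Lemma \ref{L:restrict}, suppose that $X\cong N_1^3$ and that all two-sided curves of $X$ are regular on $S_1$. Then some diffeomorphism $X\to X'$ realizes $\lambda$ on $X$.
\end{Lemma}
\begin{proof}
A \emph{cut} is a partition of $\partial\cT$ into two nonempty open sets. Its \emph{size} is the number of lines $\ell(x)$ with one endpoint in each set. An edge of $\cT$ defines a cut of size $3$. We claim that all other cuts have size at least $4$.

Take a smallest finite subtree such that the boundary of each complementary branch lies in one part of the cut, and use induction on its number of vertices. If it is a single vertex, the cut comes from an edge or has size $4$. Otherwise consider the three branches at one of its leaves. By minimality two belong to one part and the third to the other. Move the third branch across. Two of the three lines leaving it stop being counted, so the size drops by at least $1$. If one part becomes empty, the original cut came from an edge. If not, the new size is at least $3$ by induction, and the claim follows.

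The domain $G$ of $\varphi_X$ is a nonabelian free group, so $X'\ne N_2^1$. If $X'\cong N_1^3$, let $\cT'$ be its tree as above. If $X'$ is $\Sigma_0^4$ or $\Sigma_1^1$, let $\cT'$ be the tree dual to the Farey tessellation; then each edge lies on only two axes of twists. Let $\cT_0\subset\cT'$ be the minimal subtree of $\varphi_X(G)$. The group $G$ acts freely and cocompactly on $\cT$ and $\cT_0$. Hence there is an equivariant homeomorphism $\partial\cT\to\partial\cT_0$, and it takes the endpoints of $\ell(x)$ to those of the axis $\ell(\lambda x)$.

An edge of $\cT_0$ pulls back to a cut, whose size is the number of lines $\ell(\lambda x)$ through that edge. By the claim, $X'\cong N_1^3$, the cut comes from an edge of $\cT$, and all three lines through the edge have the form $\ell(\lambda x)$. These lines lie in $\cT_0$ and cover all adjacent edges. So $\cT_0=\cT'$, and $\lambda$ maps onto the two-sided curves of $X'$. The same reasoning now applies to $\varphi_X^{-1}$. Thus the boundary homeomorphism matches the edge cuts of the two trees, and it comes from an isomorphism $\theta\colon\cT\to\cT'$ with $\theta\ell(x)=\ell(\lambda x)$.

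Some diffeomorphism $X\to X'$ agrees with $\theta$ on the four edges at one vertex. It then agrees with $\theta$ on the six lines through that vertex, hence on all edges at the adjacent vertices, and by induction everywhere.
\end{proof}

\section{Injections of $\Mcg(N_g^n)$}

We prove Theorem \ref{T:main} by induction on $g$. Let $S_1=N_g^n$ with $g+n\ge5$, keep the notation of Subsection \ref{ss:twists}, and for $g\ge3$ assume the theorem for $N_{g-2}^{n+2}$. Our goal is to attach a diffeomorphism $S_1\to S_2$ to every orienting curve, so that neighbours receive the same one. Whenever neighbours are mentioned, we assume $n\ge1$ and fix $p$ as in Subsection \ref{ss:push}.

\subsection{Odd genus.}
Let $g=2h+1$, let $y$ be an orienting curve, and set $Y=S_1^y\cong\Sigma_h^{n+1}$. All curves of $Y$ are regular on $S_1$, and pants decompositions of $Y$ are full. A \emph{chart} for $y$ is a subsurface $Z$ of the following kind. If $g=1$, it is a twice punctured M\"obius band containing $y$. If $g\ge3$, it is $S_1^b$ for a nonseparating curve $b$ of $Y$. Let $x_Z$ be the boundary curve of $Z$ in the first case, and $b$ in the second.

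\begin{Lemma}\label{L:chart}
For every chart $Z$ there is a diffeomorphism $F_Z$ from $Z$ to a component $Z'$ of $S_2^{\lambda x_Z}$ which realizes $\lambda$ on $Z$. If $g=1$, then $F_Z$ maps the two punctures of $S_1$ in $Z$ to punctures of $S_2$.
\end{Lemma}
\begin{proof}
For $g\ge3$ this follows from Lemma \ref{L:restrict} and the induction hypothesis. Let $g=1$, so that all two-sided curves are regular. Let $\cA$ consist of $x=x_Z$ and a pants decomposition of the punctured disc outside $Z$. Lemma \ref{L:N13} gives $F_Z\colon Z\to Z'$, where $Z'$ is a component of $S_2^{\lambda\cA}$.

Each $w\in\cA\setminus\{x\}$ is crossed by a curve $z$ lying outside $Z$. Then $\lambda z$ crosses $\lambda w$ and is disjoint from all two-sided curves of $Z'$, which fill $Z'$. So $Z'$ has no end at $\lambda w$. Suppose that $Z'$ has two ends at $\lambda x$. As $Z'$ is nonorientable, some curve enclosing these ends bounds a Klein bottle in $S_2$. This is impossible, because all two-sided curves of $Z'$ are in the image of $\lambda$. Hence $Z'$ is a twice punctured M\"obius band bounded by $\lambda x$.

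Let $c\subset Z$ enclose the two punctures, and let $\cP=\cA\cup\{c\}$. The skirt $M$ of $S_1^\cP$ lies between $c$ and $x$. By Lemma \ref{L:N13} for $\cP\setminus\{x\}$, the curve $\lambda x$ is adjacent to the unique skirt of $S_2^{\lambda\cP}$, which is $F_Z(M)$. Therefore $F_Z$ maps the end at $x$ to the end at $\lambda x$.
\end{proof}

We fix one $F_Z$ for each subsurface $Z$.

\begin{Lemma}\label{L:onesided}
The curve $y'=F_Z(y)$ does not depend on the chart $Z$ for $y$. It is disjoint from $\lambda z$ for all curves $z$ of $Y$, and it is fixed by $\varphi(\gamma)$ whenever $\gamma\in\Gamma$ fixes $y$.
\end{Lemma}
\begin{proof}
Let $g\ge3$, and let $b$, $b_1$ be curves of $Y$ meeting once. The complement in $Y$ of a neighbourhood of $b\cup b_1$ is a surface $R\cong\Sigma_{h-1}^{n+2}$ of positive complexity. For both charts $Z=S_1^b$ and $Z=S_1^{b_1}$, the subsurface $F_Z(R)$ is the one filled by the curves $\lambda z$ with $z\subset R$. Exactly one of its boundary circles bounds a M\"obius band, and the core of this band is $F_Z(y)$. So the two charts give the same curve. Any two nonseparating curves of $Y$ are joined by a sequence in which consecutive curves meet once, so $y'$ is well defined. Every curve of $Y$ is disjoint from a nonseparating one, which gives the second assertion.

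Let $g=1$, so $n\ge4$. An arc $\alpha$ in $Y$ from $y$ to a puncture determines a once punctured M\"obius band $M_\alpha$, a neighbourhood of $y\cup\alpha$. Disjoint arcs $\alpha$, $\beta$ to different punctures likewise determine a chart $Z_{\alpha\beta}$, and all charts arise in this way. By Lemma \ref{L:chart}, $\lambda(\partial M_\alpha)$ bounds a once punctured M\"obius band $M'_\alpha$, and $y_{\alpha\beta}=F_{Z_{\alpha\beta}}(y)$ is the unique one-sided curve common to $M'_\alpha$ and $M'_\beta$.

Take disjoint arcs $\alpha,\beta,\delta$ to three different punctures, and suppose $y_{\alpha\beta}\ne y_{\alpha\delta}$. Then $y_{\beta\delta}\ne y_{\alpha\delta}$, since otherwise $M'_\beta$ would contain both one-sided curves of $M'_\alpha$. Hence $y_{\alpha\delta}$ and $y_{\beta\delta}$ are the two one-sided curves of $M'_\delta$. Both lie in $Z'_{\alpha\beta}$, so $\partial M'_\delta$ is disjoint from $\partial Z'_{\alpha\beta}$. But $\partial M_\delta$ crosses $\partial Z_{\alpha\beta}$, a contradiction.

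Thus $y_{\alpha\beta}$ is the same for all pairs in a system of $n$ disjoint arcs going to the $n$ punctures. The braid group acts transitively on such systems, and a standard generator keeps at least $n-2\ge2$ arcs of the standard system. So $y'$ is well defined. Every curve $z$ of $Y$ is disjoint from some $\partial M_\alpha$, and then $\lambda z$ misses $M'_\alpha$, which contains $y'$.

In both cases we have described $y'$ in terms of $\lambda$ and $y$ alone, so the last assertion follows from equivariance.
\end{proof}

\begin{Lemma}\label{L:odd}
For every orienting curve $y$ there is a diffeomorphism $f_y\colon S_1\to S_2$ realizing $\lambda$ on $S_1^y$, such that $f_y$ and $f_{y_1}$ are isotopic whenever $y$ and $y_1$ are neighbours.
\end{Lemma}
\begin{proof}
Let $Y'=S_2^{y'}$. By Lemma \ref{L:onesided}, $\varphi$ induces an injection of a finite index subgroup of $\Mcg(Y)$ into $\Mcg(Y')$, and $d(Y')\le d(Y)$. By Proposition \ref{P:orient}, $Y'$ is orientable and $\lambda$ is a bijection from the curves of $Y$ to those of $Y'$. We have $Y\ne\Sigma_1^2$. If $Y'=\Sigma_1^2$, then $S_1=N_1^4$ and $S_2$ has just one puncture, contrary to Lemma \ref{L:chart}. So Theorem \ref{T:Luo} gives a diffeomorphism $f\colon Y\to Y'$ realizing $\lambda$.

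For a chart $Z$, the class $F_Z^{-1}f$ fixes all curves of $Z^y$. If $g=1$, then $Z^y\cong\Sigma_0^4$ and the class fixes the end at $x_Z$. Otherwise $Z^y\cong\Sigma_{h-1}^{n+3}$ is neither $\Sigma_0^4$ nor $\Sigma_1^2$. By Lemma \ref{L:faithful} the class is trivial. Hence $f$ maps the end at $y$ to the end at $y'$, and it extends to a diffeomorphism $f_y\colon S_1\to S_2$ which restricts to $F_Z$ on every chart.

Let $y$, $y_1$ be neighbours in a once punctured M\"obius band $M$. Choose $Z\supset M$ which is a chart for both. The class $u=f_y^{-1}f_{y_1}$ fixes $\partial M$ and all curves outside $M$. The outside is $\Sigma_h^n$, and $u$ is trivial there by Lemma \ref{L:faithful}. It is also trivial on $Z$, hence on $M$. So $u$ is a power of $t_{\partial M}$, and since it is trivial on $Z$, we get $u=1$.
\end{proof}

\subsection{Even genus.}
Let $g=2h+2$, let $a$ be an orienting curve, and set $Y=S_1^a\cong\Sigma_h^{n+2}$. Denote the two ends at $a$ by $a^+$ and $a^-$. Note that $\xi(Y)\ge2$, $Y\ne\Sigma_1^2$ and $d(S_2)=d(S_1)$. The curve $a$ is regular. A curve of $Y$ is regular on $S_1$ unless it encloses $a^+$ and $a^-$.

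\begin{Lemma}\label{L:nonor}
The surface $S_2$ is nonorientable.
\end{Lemma}
\begin{proof}
Since $-\chi(Y)\ge3$, there is a pants decomposition of $Y$ with three distinct pairs of pants $P_1,P_2,P_3$ such that $a^+$ is an end of $P_1$, $a^-$ is an end of $P_3$, and $P_2$ is attached to $P_1$ and $P_3$ along curves $x_1$ and $x_2$. Adding $a$ gives a full multicurve $\cP$ of regular curves. The cycle through $a,x_1,x_2$ in its dual graph reverses orientation.

Suppose that $S_2$ is oriented. Orient a neighbourhood of each $x\in\{a,x_1,x_2\}$ so that $\varphi$ maps a positive power of the right-handed twist about $x$ to a positive power of a right-handed twist. Removing any two of these three curves from $\cP$ leaves a complementary component $\Sigma_0^5$. By Lemma \ref{L:restrict} and Proposition \ref{P:orient}(b), the orientations chosen at those two curves extend to an orientation of this component. Hence the chosen orientations are compatible across each of $P_1$, $P_2$, $P_3$, a contradiction.
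\end{proof}

\begin{Lemma}\label{L:evenlocal}
There is a diffeomorphism $f_a\colon S_1\to S_2$ which maps $a$ to $\lambda a$ and realizes $\lambda$ on $Y$.
\end{Lemma}
\begin{proof}
Apply Lemma \ref{L:restrict} to $\{a\}$, and then Proposition \ref{P:orient} to $\varphi_Y$. We obtain an orientable component $Y'$ of $S_2^{\lambda a}$ with $d(Y')=d(S_2)-2$, and a bijection $\lambda_Y$ from the curves of $Y$ to those of $Y'$ which extends $\lambda$. A second component of $S_2^{\lambda a}$ would be a pair of pants, making $S_2$ orientable. So $\lambda a$ is an orienting curve on the nonorientable surface $S_2$.

The curves of $Y'$ enclosing the two ends at $\lambda a$ are not regular on $S_2$. Therefore their preimages under $\lambda_Y$ enclose $a^+$ and $a^-$. Suppose $Y'=\Sigma_1^2$, so that $Y=\Sigma_0^5$. Every curve of $Y'$ is disjoint from a curve enclosing the two ends. However, a curve of $Y$ enclosing $a^+$ and a puncture of $S_1$ crosses all curves enclosing $a^+$ and $a^-$. This excludes $Y'=\Sigma_1^2$.

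By Theorem \ref{T:Luo}, $\lambda_Y$ is induced by a diffeomorphism, and by the above it maps $a^+$ and $a^-$ to the ends at $\lambda a$. Both $S_1$ and $S_2$ are recovered by the nonorientable gluing of these ends, so the diffeomorphism extends over $a$.
\end{proof}

The diffeomorphism $f_a$ can still be composed with a power of $t_a$. The next lemma selects the right power.

\begin{Lemma}\label{L:even}
The diffeomorphisms $f_a$ can be chosen so that $f_a$ and $f_{a_1}$ are isotopic whenever $a$ and $a_1$ are neighbours.
\end{Lemma}
\begin{proof}
Fix $a$, and identify $S_2$ with $S=S_1$ by means of $f_a$. Let $\cX_1$ be the set of curves of $Y$ which enclose one of $a^\pm$ and one puncture of $S$. These curves are orienting, and the neighbours of $a$ are those for which the puncture is $p$. Let $\cX_2$ be the set of nonseparating curves of $Y$, which is empty if $g=2$. Set $\cX=\cX_1\cup\cX_2$.

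\smallskip
\emph{Step 1. For $x\in\cX$ there is an integer $m(x)$ such that $t_a^{m(x)}$ realizes $\lambda$ on $S^x$.}

If $x\in\cX_1$, then $f_x$ fixes $a$, $x$ and all regular curves disjoint from both. The components of $S^{\{a,x\}}$ are a punctured annulus and a surface $\Sigma_h^{n+1}$. The class $f_x$ preserves both and fixes their ends at $a$ and $x$. It is trivial on the second by Lemma \ref{L:faithful}. So it preserves the local orientation at $a$, and is trivial on the first as well. Thus $f_x\in\langle t_a,t_x\rangle$.

If $x\in\cX_2$, then by Lemma \ref{L:restrict} and the induction hypothesis some element of $\Mcg(S^x)$ realizes $\lambda$ on $S^x\cong N_{g-2}^{n+2}$. It fixes $a$ and the regular curves in $S^{\{a,x\}}\cong\Sigma_{h-1}^{n+4}$. By Lemma \ref{L:faithful} it is a power of $t_a$.

\smallskip
\emph{Step 2. If $x\in\cX_1$ and $x'\in\cX$ are disjoint, then $m(x)=m(x')$.}

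Extend $\{x,x'\}$ to a pants decomposition of $Y$. The ends $a^\pm$ lie in different pairs of pants, whose union along $a$ is a four-holed sphere. Twisting $a$ about another curve of this sphere gives a regular curve $z$ which crosses $a$ and is disjoint from $x$ and $x'$. Then $t_a^{m(x)}z=\lambda z=t_a^{m(x')}z$, so the exponents agree.

\smallskip
\emph{Step 3. The function $m$ is constant on the neighbours of $a$.}

Say that two curves of $\cX$ are \emph{linked} if they are joined by a chain of pairs as in Step 2. Let $x$ enclose $a^+$ and $p$. The point pushing group $L=\pi_1(Y\cup\{p\},p)$ acts transitively on the curves enclosing $a^+$ and $p$. The elements $\gamma\in L$ for which $\gamma x$ is linked to $x$ form a subgroup. If $x'\in\cX$ is disjoint from $x$, this subgroup contains all loops avoiding $x'$.

For $g\ge4$, choose $x',x''\in\cX_2$ disjoint from $x$ and meeting once. For $g=2$ we have $n\ge3$. View $Y$ as a plane with $a^-$ at infinity and the other ends on a horizontal line, with $x$ a round circle. Choose two more punctures $q$, $r$, and let $x'$, $x''$ bound neighbourhoods of the upward vertical rays from $q$ and $r$. In both cases $L$ is generated by the loops avoiding $x'$ together with those avoiding $x''$. Hence all curves enclosing $a^+$ and $p$ are linked. The same holds for any pair formed by one of $a^\pm$ and a puncture of $S$.

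It remains to link the pairs $(a^+,p)$ and $(a^-,p)$. For $g\ge4$, a curve of $\cX_2$ is disjoint from curves of both kinds. For $g=2$, consecutive pairs in the sequence $(a^+,p)$, $(a^-,q)$, $(a^+,r)$, $(a^-,p)$ are enclosed by disjoint curves.

\smallskip
Replace $f_a$ by $f_at_a^m$, where $m$ is the constant from Step 3, and do this for every $a$. If $a$ and $a_1$ are neighbours, then $f_a$ and $f_{a_1}$ now both realize $\lambda$ on $S^a$ and on $S^{a_1}$. By Lemma \ref{L:faithful}, $f_a^{-1}f_{a_1}$ lies in $\langle t_a\rangle\cap\langle t_{a_1}\rangle$, which is trivial.
\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{T:main}]
Choose an orienting curve $c$, and identify $S_2$ with $S_1$ by means of the diffeomorphism $f_c$ constructed above. If $n=0$, then $g\ge5$, and the theorem of Irmak and Paris \cite[Theorem 1.1]{IP} stated in the introduction finishes the proof.

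Let $n\ge1$. Let $\mathcal O$ be the set of curves joined to $c$ by chains of neighbours, and $\mathcal R$ the set of regular curves disjoint from some curve of $\mathcal O$. By Lemma \ref{L:odd} or Lemma \ref{L:even}, $\lambda$ is the identity on $\mathcal R$. By Lemma \ref{L:push}(a), $\mathcal R$ is $K$-invariant. Hence for $\gamma\in K\cap\Gamma$ and $z\in\mathcal R$ we have
\[\varphi(\gamma)z=\varphi(\gamma)\lambda z=\lambda(\gamma z)=\gamma z.\]
So $u=\gamma^{-1}\varphi(\gamma)$ fixes all curves of $\mathcal R$. For each $c'\in\mathcal O$, the regular curves in $S_1^{c'}$ fill this subsurface. Thus $u$ fixes $c'$, and it is trivial on $S_1^{c'}$ by Lemma \ref{L:faithful}. For odd $g$ this means $u=1$. For even $g$ it means that $u$ is a power of $t_{c'}$ for every $c'\in\mathcal O$, and again $u=1$.

Therefore $\varphi$ is the identity on $K\cap\Gamma$. By Lemmas \ref{L:push}(b) and \ref{L:Ivanov} it is the identity on $\Gamma$. Recall that $\Gamma$ was shrunk in Subsection \ref{ss:twists}. The same two lemmas, applied to the normal core of $\Gamma$ in the original domain, show that $\varphi$ is the identity on that domain too.
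\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
By Theorem \ref{T:main} it suffices to exclude $d(S_2)>d(S_1)$. The complexities are equal and $d(S_1)\ge5$, so in that case $d(S_2)$ is odd and at least $7$. Then $S_2=N_{g'}^{n'}$ with $g'+n'\ge5$. Theorem \ref{T:main} applied to the inverse isomorphism shows that $S_2$ is diffeomorphic to $S_1$, a contradiction.
\end{proof}

\section{Surfaces with $g+n\le4$}

The main case of Theorem \ref{T:sharp} is $N_4$. We split its mapping class group using the hyperelliptic locus, which has real codimension one among real curves of genus $3$ (compare \cite{HR}). An infinite dihedral quotient of $\Mcg(N_4)$ was found earlier by Szepietowski \cite{Sz1}.

Let $G=\Mcg(N_4)$. Construct $N_4$ from a torus $Y$ with two holes, by identifying the boundary circles using the hyperelliptic involution of $Y$. Let $a$ be the resulting curve and $t=t_a$. The hyperelliptic involution descends to an involution $\iota_1$ of $N_4$, whose fixed set consists of $a$ and four points. On a collar of $a$ with coordinates $(\vartheta,s)\in\mathbb R/2\pi\Z\times[-1,1]$ we can write
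\[\iota_1(\vartheta,s)=(\vartheta,-s),\qquad t(\vartheta,s)=(\vartheta+\pi(s+1),s).\]
So $\iota_2=\iota_1t$ is an involution with exactly four fixed points, and $D=\langle\iota_1,\iota_2\rangle$ is infinite dihedral. The quotient by $\iota_1$ is a disc with mirror boundary and four cone points. The quotient by $\iota_2$ is a projective plane with four cone points. In particular $\iota_1$ and $\iota_2$ are not conjugate.

\begin{Proposition}\label{P:split}
There are subgroups $E\le A\le G$ such that the centralizer of $E$ is $D$, the group $A$ properly contains $E\times\langle\iota_2\rangle$, and
\[G=A*_{E\times\langle\iota_2\rangle}(E\times D).\]
Moreover, there is a retraction $\rho\colon G\to D$ with $\rho(E)=1$ and $\rho(A)=\langle\iota_2\rangle$.
\end{Proposition}
\begin{proof}
The group $G$ acts properly on the Teichm\"uller space of $N_4$, a cell of dimension $6$. The fixed set $H_i$ of $\iota_i$ is the Teichm\"uller space of the quotient orbifold, a properly embedded cell of dimension $5$. It separates the space into two sides, which $\iota_i$ exchanges. Call the translates of $H_i$ \emph{walls of type $i$}.

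The orientation preserving lift of $\iota_i$ to the double cover $\Sigma_3$ has eight fixed points, so it is hyperelliptic. A Riemann surface of genus $3$ has at most one hyperelliptic involution. Hence distinct conjugates of $\iota_1$ and $\iota_2$ have disjoint walls. The family of walls is locally finite, so it has a dual tree, and so does the family of walls of type $1$.

The stabilizer of $H_1$ is the centralizer of $\iota_1$. It equals $E\times\langle\iota_1\rangle$, where $E$ is the subgroup preserving both sides. An element of this centralizer preserves the fixed curve $a$ of $\iota_1$, so it conjugates $t$ to $t^{\pm1}$. If the sign is positive, it preserves $H_2$. If the sign is negative, it maps $H_2$ to $\iota_1H_2$, which lies on the other side of $H_1$. Thus $E$ is the centralizer of $D$.

In particular $E$ contains the twists about all nonseparating curves of $Y$. An element centralizing $E$ fixes these curves, so it fixes $a$ and acts on $Y$ trivially or as the hyperelliptic involution. Hence the centralizer of $E$ is $D$. As $D$ has trivial center, $E\cap D=1$.

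No wall separates $H_1$ from $H_2$. Indeed, $E$ preserves $H_1$ and $H_2$, so it would preserve such a wall, and the corresponding involution would belong to $D$. But $D$ acts on the dual tree as the group generated by inversions in the edges $H_1$ and $H_2$, so none of its involutions has its wall between these two.

Let $A$ be the stabilizer of that component of the complement of the walls of type $1$ which contains $H_2$. This component is adjacent to $H_1$, and $E\times\langle\iota_2\rangle\le A$. The group $G$ is transitive on walls of type $1$, and $\iota_1$ inverts the edge $H_1$. By Bass--Serre theory,
\[G=A*_E(E\times\langle\iota_1\rangle).\]
Since $E\times D=(E\times\langle\iota_2\rangle)*_E(E\times\langle\iota_1\rangle)$, this is the required splitting. We have $A\ne E\times\langle\iota_2\rangle$, because otherwise $G=E\times D$ would fix $a$.

For $\gamma\in G$, let $\varepsilon(\gamma)\in\Z/2$ be the parity of the number of walls of type $2$ between $H_1$ and $\gamma H_1$. This is a homomorphism, with $\varepsilon(E)=0$ and $\varepsilon(\iota_2)=1$. Define $\rho$ to be $\gamma\mapsto\iota_2^{\varepsilon(\gamma)}$ on $A$, and the projection on $E\times D$.
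\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
\emph{The case $(4,0)$.} For $k\ge2$, define an endomorphism of $G$ to be the identity on $A$ and to send $t$ to $t^k$. It is injective on $E\times D$, and it maps no element outside $E\times\langle\iota_2\rangle$ of this factor into $E\times\langle\iota_2\rangle$. So it takes reduced words in the amalgam to reduced words, and is injective. Its image is mapped by $\rho$ onto $\langle\iota_2,t^k\rangle\ne D$, so it is not surjective.

Next let $A_0=A\cap\ker\rho$ and $G_0=\rho^{-1}\langle t^2\rangle$, a subgroup of index $4$. The double cosets $\langle t^2\rangle\backslash D/\langle\iota_2\rangle$ are represented by $1$ and $t$, so the action on the Bass--Serre tree gives
\[G_0=A_0*_E\left(E\times\langle t^2\rangle\right)*_EtA_0t^{-1}.\]
Let $\psi$ be the automorphism of $G_0$ which is the identity on the first two factors and conjugation by $t^2$ on the third. By the normal form in $G$, no nontrivial power of $t$ commutes with an element of the nonempty set $A_0\setminus E$. Hence $\psi\ne\mathrm{id}$. Suppose that $\psi$ is conjugation by $f\in G$. Then $f$ centralizes $E$ and $t^2$, so $f\in\langle t\rangle$. It also centralizes $A_0$, so $f=1$, a contradiction.

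\emph{The case $(2,1)$.} A Dehn twist generates a subgroup of finite index. The isomorphism sending this twist to its square is not a conjugation.

\smallskip
In the remaining cases it suffices to find a finite index subgroup with infinite outer automorphism group, since diffeomorphisms induce only finitely many of its outer automorphisms.

\emph{The cases $(3,0)$ and $(1,3)$.} Both groups have nonabelian free subgroups of finite index. Indeed, $\Mcg(N_3)\cong\mathrm{GL}_2(\Z)$ \cite{BC}, and $\Mcg(N_1^3)$ acts properly and cocompactly on the tree $\cT$.

\emph{The case $(2,2)$.} The group $\pi_1(N_2^1)$ is free on a two-sided simple loop $\alpha$ and a one-sided simple loop $\beta$ meeting it once. By the Birman exact sequence, $\Mcg(N_2^2)$ has the finite index subgroup
\[\langle\alpha,\beta,\tau\mid\tau\alpha\tau^{-1}=\alpha,\ \tau\beta\tau^{-1}=\beta\alpha\rangle,\]
where $\tau$ is a twist about a curve parallel to $\alpha$. The automorphism which fixes $\alpha$ and $\tau$ and sends $\beta$ to $\tau\beta$ has infinite order on the abelianization.

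\emph{The case $(3,1)$.} Let $H\le\Mcg(\Sigma_2)$ be the group of orientation preserving lifts of the elements of $\Mcg(N_3)$. Restriction to $\pi_1(\Sigma_2)$ identifies a subgroup of index $2$ in $\Mcg(N_3^1)\cong\mathrm{Aut}(\pi_1(N_3))$ with the preimage $\widetilde H$ of $H$ in $\mathrm{Aut}(\pi_1(\Sigma_2))$. The surface $N_3$ has a unique orienting curve \cite{Sch}. Its preimage is a curve $c$ on $\Sigma_2$, and $t_c$ commutes with $H$. So a lift of $t_c$ to $\mathrm{Aut}(\pi_1(\Sigma_2))$ normalizes $\widetilde H$. If its $k$-th power acts on $\widetilde H$ as an inner automorphism, then the action on $\pi_1(\Sigma_2)\le\widetilde H$ shows that $t_c^k\in H$. The covering involution commutes with $H$ and conjugates $t_c$ to $t_c^{-1}$, so $k=0$.
\end{proof}

\end{document}
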